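\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\s}{\mathbf S}
\newcommand{\T}{\overline T_{g;1}}
\newcommand{\TT}{\overline{\mathcal T}_{g;1}}
\newcommand{\sub}{\mathrm{sub}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The space of marked trigonal curves and variation of GIT}
\author{Claude}
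\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deopurkar compactified the space of trigonal curves with a marked unramified fiber by moduli spaces of $l$-balanced covers, and showed that these are linked by flips and divisorial contractions. We give a short proof of these results by realizing all the spaces as GIT quotients of one smooth variety by $\Gm\times\s_3$. The Maroni invariant and the $\mu$ invariant appear as the two Hilbert--Mumford weights. We also correct the description of the nef cone of one of the models.
\end{abstract}

\maketitle

\section{Introduction}

The maps between different compactifications of a moduli space are often steps of a minimal model program. Trigonal curves give an example in which each step can be described. Let $T_{g;1}$ be the space of connected, simply branched triple covers $\phi\colon C\to P\cong\P^1$ of genus $g$, together with a point $\sigma\in P$ over which $\phi$ is unramified. Deopurkar \cite{D} constructed compactifications of $T_{g;1}$ in which all the branch points may come together. They are defined by two invariants, one global and one local.

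Let $\phi\colon C\to P$ be a triple cover with $C$ reduced, connected and of arithmetic genus $g$. If
\[
\phi_*O_C/O_P\cong O(-m)\oplus O(-n),
\]
then the \emph{Maroni invariant} is $M=|n-m|$. We say that $\phi$ has \emph{concentrated branching} if its branch divisor is supported at a single point. The normalization $\widetilde C$ then consists of three copies of $P$, and for a local coordinate $x$ at that point we have
\[
O_{\widetilde C}/O_C\cong k[x]/x^{m'}\oplus k[x]/x^{n'}.
\]
The \emph{$\mu$ invariant} is $\mu=|n'-m'|$. For all other covers we put $\mu=\infty$. The finite values of both invariants are integers $l$ with $0\le l\le g$ and $l\equiv g\pmod 2$, and we always take $l$ of this form.

\begin{definition}
The cover $\phi$ is \emph{$l$-balanced} if $M\le l<\mu$.
\end{definition}

We prove the two main theorems of \cite{D}, keeping their lettering.

\begin{introtheorem}\label{thm:B}
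The stack $\TT^l$ of $l$-balanced triple covers of genus $g$ with a marked unramified fiber is a smooth and proper Deligne--Mumford stack, irreducible of dimension $2g+2$. Its coarse space $\T^l$ is projective and birational to $T_{g;1}$.
\end{introtheorem}

We thus have birational maps $\beta_l\colon\T^l\dashrightarrow\T^{l-2}$ for $l\ge2$. The loci $M=g$ in $\T^g$ and $M=2$ in $\T^2$ are called the \emph{hyperelliptic divisor} and the \emph{Maroni divisor}. Let $\lambda$ be the Hodge class, $\delta$ the class of the divisor of singular curves, and $\psi$ the class of the cotangent line to $P$ at $\sigma$. Set
\[
D_l=\bigl(g(g+2)+l^2\bigr)\psi-4\lambda .
\]

\begin{introtheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item For $g\ge2$, the map $\beta_g$ is a morphism contracting the hyperelliptic divisor to a point. For even $g\ge4$, the map $\beta_2$ is a morphism contracting the Maroni divisor to a $\P^1$. For $2<l<g$, the map $\beta_l$ is a flip.
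\item For even $g$, the space $\T^0$ is a weighted projective space modulo $\s_3$, and is Fano of Picard rank one. For odd $g$, there is a morphism $\T^1\to\P^1$ whose fibers, with their reduced structure, are Fano of Picard rank one.
\item Let $0<l<g$. Then $\Pic_\Q(\T^l)$ has rank two. It is generated by $\lambda$ and $\psi$, and also by $\lambda$ and $\delta$ if $g\neq3$. In that case
\begin{align*}
K&=\frac{2}{(g+2)(g-3)}\bigl(3(2g+3)(g-1)\lambda-(g^2-3)\delta\bigr),\\
\frac{g-3}{2}\,D_l&=(7g+6)\lambda-g\delta+\frac{l^2}{g+2}(9\lambda-\delta).
\end{align*}
The nef cone is spanned by $D_l$ and $D_{l+2}$ if $l<g-2$, and by $D_{g-2}$ and $\psi$ if $l=g-2$.
\end{enumerate}
\end{introtheorem}

The last clause is a correction. In \cite{D}, the nef cone is said to be spanned by $D_l$ and $D_{l+2}$ for $l=g-2$ as well. In fact $D_g$ is ample on $\T^{g-2}$. The edge $D_{l+2}$ is detected there by a curve of covers with $\mu=l+2$, but the covers with $\mu=g$ form a single point.

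Why should a global invariant and a local one be traded against each other? Put $\sigma$ at infinity, order its preimages, and center the branch divisor at the origin. The resulting objects form a smooth variety $X$, and the only remaining choices are the scale of the coordinate and the ordering. Principal parts at infinity span $H^1(C,O_C)$, which gives a point of a Grassmannian. We show that this point and the branch divisor define a finite map from $X$ to the product of an affine space and a projective space. The lowest and highest weights of the nonzero Pl\"ucker coordinates are given by the same increasing function, evaluated at $M$ and at $\mu$. So $M\le l<\mu$ is a GIT stability condition. Properness, projectivity and the ample classes follow together, and the birational maps are read off from the tangent weights at the fixed points.

The proof in \cite{D} does not use GIT. It rests on the big Hurwitz stack of \cite{D2}, elementary transformations of families, a classification of triple point singularities, positivity estimates on one-parameter families, and the Nakai--Moishezon criterion. We need none of these, and we assume no result of \cite{D} or \cite{D2}. We do not treat Theorem~A of \cite{D}, which is a case of the results of \cite{D2}, or the variant with a ramified marked fiber.

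Several of our ingredients have earlier sources. The proof of Proposition~\ref{prop:proper} is the extension argument of \cite{D2} in the easy case of a smooth base, and the relative ampleness of $-\lambda$ is also proved in \cite{D2}, by other means. Centering the branch divisor is used in \cite{D} to describe $\T^0$. The Chern class computations of Section~\ref{sec:classes} are variants of those in \cite{SF,D}. Our Grassmannian map is a truncated Krichever map, which was studied for covers in \cite{MP}. Polishchuk \cite{P1,P2} uses principal parts and torus quotients in a similar spirit for pointed curves. The pattern of wall crossing is the usual one \cite{BS,DH,Th}.

\subsubsection*{Organization}
In Section~\ref{sec:framed}, we construct $X$. In Section~\ref{sec:action}, we study its Pl\"ucker map and its $\Gm$-action. Theorem~\ref{thm:B} follows in Section~\ref{sec:git}. In Section~\ref{sec:classes}, we compute $\delta$ and $K$. Section~\ref{sec:walls} proves the first two parts of Theorem~\ref{thm:C}, and Section~\ref{sec:cones} proves the third.

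\subsubsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. A triple cover is a finite flat morphism of degree three. We write $\P E$ for the space of rank one quotients and $\P_\sub E$ for the space of lines. Divisor classes have rational coefficients, and Fano varieties may have quotient singularities. We set $d=g+2$ and $b=2d$. Given $l$, the integers $1\le m\le n$ are defined by $m+n=d$ and $n-m=l$.

\section{The space of framed covers}\label{sec:framed}

For a triple cover $\phi\colon C\to Y$, write $\phi_*O_C=O_Y\oplus F$, where $F$ is the kernel of the trace. Set $E=F^\vee$ and $S=\Sym^3E\otimes\det E^\vee$. We recall the classical structure theorem.

\begin{theorem}[\cite{Mi}; see \cite{W} for an arbitrary base]\label{thm:cubic}
Triple covers of $Y$ are equivalent, compatibly with base change, to pairs $(E,f)$ of a rank two bundle $E$ and a section $f$ of $S$. Over the locus where $f\ne0$, the cover is the zero scheme of $f$ in $\P E$. It is \'etale exactly where $f$ has three distinct roots.
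\end{theorem}

Fix a coordinate $x$ on $\P^1$. A \emph{framed cover} is a triple cover $\phi\colon C\to\P^1$, \'etale over $\infty$, with $C$ connected of genus $g$, together with an ordering of $\phi^{-1}(\infty)$. Such a curve $C$ is reduced, so connectedness means $H^0(F)=0$. Hence $E=O(m)\oplus O(n)$ with $1\le m\le n\le g+1$ and $m+n=d$.

\begin{proposition}\label{prop:smooth}
Framed covers are parametrized by a smooth algebraic space $X'$ of finite type and pure dimension $b$. Its tangent space at $(E,f)$ is naturally $H^0(N)$, where
\begin{equation}\label{eq:N}
0\to\End E\to S\to N\to0
\end{equation}
and the first map is the infinitesimal action on $f$.
\end{proposition}

\begin{proof}
Bundles of the above splitting types form an open substack of finite type in the stack of bundles on $\P^1$. The stack of pairs $(E,f)$ is affine and of finite type over it. Being \'etale over $\infty$ is an open condition, and the orderings form an $\s_3$-torsor. An automorphism of a framed cover is trivial over $\infty$, hence over the whole \'etale locus, hence everywhere. So $X'$ is an algebraic space of finite type.

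A binary cubic with distinct roots has finite stabilizer in $\mathrm{GL}_2$. The map $\End E\to S$ of rank four bundles is therefore an isomorphism at $\infty$. It follows that \eqref{eq:N} is exact and that $N$ is a torsion sheaf of length $\deg S=b$.

Across a small extension of Artin rings, $E$ always lifts, and the obstruction to lifting $f$ lies in $H^1(S)$. Changing the lift of $E$ changes the obstruction through $H^1(\End E)\to H^1(S)$, which is surjective because $H^1(N)=0$. Thus $X'$ is smooth. First order deformations of the pair form the group $\mathbb H^1(\End E\to S)=H^0(N)$.
\end{proof}

The branch divisor of a framed cover is cut out by a unique polynomial $x^b+a_1x^{b-1}+\dots+a_b$. Let $X\subset X'$ be defined by $a_1=0$. Translation gives $X'\cong X\times\A^1$, so $X$ is smooth of pure dimension $2g+3$. The group
\[
G=\Gm\times\s_3
\]
acts on $X$ by replacing $\phi$ with $t\phi$ and by reordering. The stack of all marked covers $(\phi\colon C\to P;\sigma)$ as in the introduction is the quotient of $X'$ by $\operatorname{Aut}(\P^1,\infty)\times\s_3$. It therefore equals $[X/G]$.

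The function $a_i$ has \emph{weight} $i$, meaning that $a_i(t\xi)=t^ia_i(\xi)$. The class $\psi$ is that of the normal bundle of the section $x=0$. So it is trivial on $X$, and sections of $i\psi$ on $[X/G]$ are $\s_3$-invariant functions of weight $i$. A point of $X$ has concentrated branching if and only if all the $a_i$ vanish.

\begin{proposition}\label{prop:proper}
The map $a=(a_2,\dots,a_b)\colon X\to\A^{b-1}$ is proper.
\end{proposition}

\begin{proof}
We use the valuative criterion. Let $R$ be a DVR containing $k$, and take a framed cover over its fraction field with all $a_i\in R$. Let $\eta$ be the generic point of the special fiber of $\P^1_R$.

An extension over $R$ is \'etale at $\eta$, so its algebra at $\eta$ is the integral closure of $O_\eta$. Two extensions thus agree away from finitely many closed points of the regular surface $\P^1_R$. Being locally free, they agree everywhere.

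For existence, adjoin a sixth root of the uniformizer. By Abhyankar's lemma, the integral closure of $O_\eta$ is now \'etale, so the cover extends over the complement of finitely many closed points. The direct image of its algebra on $\P^1_R$ is reflexive, hence locally free, and gives a triple cover. Its branch divisor has no vertical component, so it is cut out by the given monic polynomial. The cover is therefore \'etale along $\infty$, and the ordering extends. The special fiber has genus $g$ by flatness and is connected by Zariski's connectedness theorem.
\end{proof}

\section{The Pl\"ucker map and the Maroni strata}\label{sec:action}

\subsection{The Pl\"ucker map}
Let $V\subset k^3$ be the plane of vectors with sum zero, and set
\[
W=Vx\oplus Vx^2\oplus\dots\oplus Vx^g.
\]
The ordering identifies the completion of $F$ at $\infty$ with $V[[x^{-1}]]$, and hence $F(g\infty)/F$ with $W$. Since $H^0(F)=H^1(F(g))=0$, we have an exact sequence
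\begin{equation}\label{eq:W}
0\to H^0(F(g\infty))\to W\to H^1(F)=H^1(C,O_C)\to0,
\end{equation}
whose formation commutes with base change.

Fix a basis $v_1,v_2$ of $V$, and give the monomial $v_jx^i$ weight $i$. For a set $I$ of $g$ monomials in $W$, let $|I|$ be the sum of their weights and let $p_I\in\det H^1(C,O_C)$ be the wedge product of their images. The $p_I$ are sections of $-\lambda$ without common zeros, and they define a map $p\colon X\to\P^e$ to a projective space. Replacing $\phi$ by $t\phi$ multiplies the image of $v_jx^i$ by $t^i$, so $p_I$ has weight $|I|$. Define
\[
w(l)=\frac{g(g+2)+l^2}{4}=\binom m2+\binom n2 .
\]
We use the first expression for $l=g+2$ too, and put $w(\infty)=\infty$. The function $w$ is strictly increasing, and $D_l=4(w(l)\psi-\lambda)$.

\begin{lemma}\label{lem:key}
Let $\xi\in X$ have invariants $M$ and $\mu$.
\begin{enumerate}
\item The least $|I|$ with $p_I(\xi)\ne0$ is $w(M)$.
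\item If $a(\xi)=0$, then the greatest $|I|$ with $p_I(\xi)\neq0$ is $w(\mu)$, and $\xi$ is determined by $p(\xi)$.
\end{enumerate}
In particular, $M\le\mu$.
\end{lemma}

\begin{proof}
Put $Q=H^1(F)$. Suppose that $I$ maps to a basis of $Q$, and let $r_i$ be the number of its elements of weight greater than $i$. Then $|I|=\sum_{i\ge0}r_i$, and
\[
\dim Q/\im(W_{\le i})\ \le\ r_i\ \le\ \dim\im(W_{>i}).
\]
Choosing $I$ greedily in order of increasing weight attains all the lower bounds at once. Choosing it in order of decreasing weight attains all the upper bounds.

Now $Q/\im(W_{\le i})=H^1(F(i))$ has dimension $\max(m-1-i,0)+\max(n-1-i,0)$, where $n-m=M$. Summing over $i$ gives (1).

Suppose that $a(\xi)=0$. The cover is \'etale over $\P^1\setminus\{0\}\cong\A^1$, so its normalization is three ordered copies of $\P^1$. Thus $\Lambda=H^0(\P^1\setminus\{\infty\},F)$ is a submodule of $V[x]$, and it determines $\xi$. We have
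\[
V[x]/\Lambda\cong k[x]/x^{m'}\oplus k[x]/x^{n'},\qquad m'+n'=d,\quad n'-m'=\mu .
\]
Since $C$ is connected, its three branches pass through the same point over $0$. This gives $\Lambda\subset xV[x]$. So $m'\ge1$ and $n'\le g+1$, whence $x^{g+1}V[x]\subset\Lambda$. The kernel in \eqref{eq:W} is $\Lambda\cap W$, and it determines $\Lambda=(\Lambda\cap W)\oplus x^{g+1}V[x]$. Moreover,
\[
Q=xV[x]/\Lambda\cong k[x]/x^{m'-1}\oplus k[x]/x^{n'-1}.
\]
So $\im(W_{>i})=x^iQ$ has dimension $\max(m'-1-i,0)+\max(n'-1-i,0)$. Summing over $i$ gives (2).
\end{proof}

\begin{theorem}\label{thm:finite}
The map $(a,p)\colon X\to\A^{b-1}\times\P^e$ is finite. In particular, $X$ is a scheme, projective over $\A^{b-1}$, and $-\lambda$ is ample on $X$.
\end{theorem}

\begin{proof}
The map is proper by Proposition~\ref{prop:proper}, and it is $\Gm$-equivariant. The points with positive dimensional fiber form a closed invariant subset of the target. Its image in $\A^{b-1}$ is closed and invariant, so it contains $0$ unless it is empty. But $p$ is injective on $a^{-1}(0)$ by Lemma~\ref{lem:key}. So $(a,p)$ is proper and quasi-finite.
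\end{proof}

\subsection{The Maroni strata}
We use the following theorem of Bia{\l}ynicki-Birula \cite[Theorem~4.1]{BB}; see also \cite{He}. Let $\Gm$ act on a smooth separated scheme of finite type covered by invariant affine open sets, and let $Z$ be a component of the fixed locus. Then $Z$ is smooth, and the points whose limit as $t\to0$ lies in $Z$ form a smooth locally closed subvariety. Zariski locally on $Z$, this subvariety is equivariantly the product of $Z$ with the positive weight part of the tangent space at a point of $Z$. The same holds for $t\to\infty$ and the negative weights.

The theorem applies to $X$, which is covered by the affine sets $p_I\ne0$. Put
\[
X_l^+=\{M=l\},\qquad X_l^-=\{\mu=l\},\qquad Z_l=X_l^+\cap X_l^-.
\]

\begin{proposition}\label{prop:fixed}
The fixed locus of $\Gm$ in $X$ is the disjoint union of the $Z_l$. The set $X_l^+$ (resp.\ $X_l^-$) consists of the points with a limit in $Z_l$ as $t\to0$ (resp.\ $t\to\infty$). The locus $Z_l$ is a point if $l=0$, the line $\P_\sub V$ if $0<l\le m$, and three points permuted transitively by $\s_3$ if $l>m$.
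\end{proposition}

\begin{proof}
Since $(a,p)$ is finite, a point is fixed, or has a limit, exactly when the same is true of its image. The limit of the image as $t\to0$ retains the nonzero Pl\"ucker coordinates of lowest weight. The limit as $t\to\infty$ exists only when $a=0$, and retains those of highest weight. The first two assertions now follow from Lemma~\ref{lem:key}.

At a point of $Z_l$ the module $\Lambda$ is graded. So $\Lambda=k[x]\,x^mu\oplus k[x]\,x^nv$ for a basis $u,v$ of $V$. There is one such module if $l=0$, and one for each line $ku$ if $l>0$. The module $k[x]\oplus\Lambda$ contains $x^nk[x]^3$, so it is a subalgebra of $k[x]^3$ if and only if it contains $x^{2m}u^2$. This is automatic if $2m\ge n$, that is, if $l\le m$. Otherwise it says that $u^2$ lies in the span of $1$ and $u$, which means that two coordinates of $u$ are equal.
\end{proof}

\begin{proposition}\label{prop:weights}
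For $z\in Z_l$, the weights of $T_zX'$ are
\[
1,\dots,m;\qquad 1,\dots,n;\qquad l+1,\dots,l+n;\qquad 1-l,\dots,m-l.
\]
The weights of $T_zX$ are obtained by omitting one $1$.
\end{proposition}

\begin{proof}
Write $O(j)$ for $O(j\cdot0)$ with its natural $\Gm$-action. The character of $H^0(O(j))-H^1(O(j))$ is $(1-q^{j+1})/(1-q)$. At $z$ we have $E=O(m)\oplus O(n)$ equivariantly, so
\begin{align*}
S&=O(m)\oplus O(n)\oplus O(n+l)\oplus O(m-l),\\
\End E&=O\oplus O\oplus O(l)\oplus O(-l).
\end{align*}
By \eqref{eq:N}, subtracting the characters term by term gives that of $H^0(N)$. The omitted weight is the weight of $a_1$.
\end{proof}

Let $\nu_l^+$ and $\nu_l^-$ be the numbers of positive and negative weights of $T_zX$. There are $\min(l,m)\le g$ non-positive weights, so $\nu_l^+\ge3$. Also $\nu_0^-=0$, and
\begin{equation}\label{eq:nu}
\operatorname{codim}X_l^+=\nu_l^-=\min(l-1,m)\qquad\text{for }l\ge1.
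\end{equation}
Thus $\nu_l^-=0$ for $l\le1$. For $l\ge2$ we have $\nu_l^-\ge1$, with equality exactly when $l=2$ or $l=g$. In particular, only one Maroni stratum has codimension zero. It is an affine space bundle over a point or over $\P^1$. Since $X$ has pure dimension, we conclude that \emph{$X$ is irreducible}.

\section{The moduli of $l$-balanced covers}\label{sec:git}

We recall what we need from GIT \cite[Theorem~1.10, Corollary~2.5]{MFK}. Let a reductive group $G$ act on a variety $X$ that is projective over an affine variety, and let $L$ be an ample linearized line bundle. The semistable locus $X^{ss}$ is open and has the good quotient $\Proj\bigoplus_rH^0(X,L^r)^G$, on which a power of $L$ descends to an ample line bundle. If all stabilizers on $X^{ss}$ are finite, then the action on $X^{ss}$ is proper and the quotient is geometric. In that case $[X^{ss}/G]$ is a separated Deligne--Mumford stack, and the quotient is its coarse space.

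For $s\in\Q$, the class $s\psi-\lambda$ is an ample linearization on our $X$, by Theorem~\ref{thm:finite}.

\begin{proposition}\label{prop:ss}
A point of $X$ is semistable for $s\psi-\lambda$ if and only if $w(M)\le s\le w(\mu)$. The quotient is projective over $k$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:finite}, the ring $\bigoplus_{r\ge0}H^0(X,-r\lambda)$ is finite over the polynomial ring in the $a_i$ and the $p_I$. The $\Gm$-invariants for $s\psi-\lambda$ are spanned by the elements of degree $r$ and weight $rs$. Taking invariants under a reductive group preserves finiteness. So the ring of $\Gm$-invariants is finite over the span of the monomials in $a$ and $p$ that have degree $r$ in $p$ and weight $rs$, for some $r$. It is also finite over the ring of $G$-invariants.

Consequently, $\xi$ is semistable if and only if one of these monomials with $r>0$ is nonzero at $\xi$. By Lemma~\ref{lem:key}, and because the $a_i$ have positive weights, the ratios $(\text{weight})/r$ of the monomials that are nonzero at $\xi$ are exactly the rational numbers from $w(M)$ to $w(\mu)$.

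For $r=0$ the only invariant monomial is $1$. So the invariants of degree zero are finite over $k$, and the quotient is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $s$ with $w(l)<s<w(l+2)$. The semistable locus is then
\[
X^l=\{M\le l<\mu\},
\]
so $\TT^l=[X^l/G]$. The set $X^l$ contains no $\Gm$-fixed point, so all its stabilizers are finite. Hence $\TT^l$ is a separated Deligne--Mumford stack with a projective coarse space, and therefore it is proper. The set $X^l$ is non-empty, as it contains $X_l^+\setminus Z_l$, and it is open in the smooth irreducible variety $X$ of dimension $2g+3$. Since the simply branched covers also form a non-empty open subset of $X$, the remaining assertions follow.
\end{proof}

The proof also shows that $\T^l$ has quotient singularities, and that
\begin{equation}\label{eq:ample}
s\psi-\lambda\ \text{ is ample on }\T^l\ \text{ for }\ w(l)<s<w(l+2).
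\end{equation}

\section{The boundary class and the canonical class}\label{sec:classes}

In this section $0<l<g$, so $g\ge3$. We first check that divisors on the stack and on the coarse space can be identified.

\begin{lemma}\label{lem:aut}
The map $\TT^l\to\T^l$ is an isomorphism away from codimension two.
\end{lemma}

\begin{proof}
The stabilizers on $X^l$ have bounded order, so only finitely many elements of $G$ fix a point of $X^l$. Suppose that the fixed locus of such an element $\gamma=(t,\tau)$ has a component of codimension at most one that meets $X^l$. We must show that $\gamma=1$.

The component is closed and $\Gm$-invariant, so it contains a point $z\in Z_j$ with $j\le l$. At most one eigenvalue of $\gamma$ on $T_zX$ differs from $1$. Let $(m,n)$ be the splitting type at $z$. Since $j<g$ and $g\ge3$, we have $n-1>\max(j,1)$. Choose the basis $u,v$ in the proof of Proposition~\ref{prop:fixed} to consist of eigenvectors of $\tau$.

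Consider the sections of weights $n-1$ and $n$ of the summands $O(n)$ and $O(n+j)$ of $S$. The weights of $H^0(\End E)$ are at most $j$, and $T_zX'/T_zX$ has weight $1$. So these four sections give independent eigenvectors of $\gamma$ in $T_zX$. Their eigenvalues have the form $\alpha,\alpha t,\alpha\theta,\alpha\theta t$, where $\theta$ is the ratio of the eigenvalues of $\tau$ on $V$. Three of these are equal, which forces $t=\theta=1$. Only the identity of $\s_3$ acts on $V$ by a scalar, so $\gamma=1$.
\end{proof}

\begin{proposition}\label{prop:classes}
On $\T^l$ we have
\[
K=(g^2-3)\psi-6\lambda,\qquad 9\lambda-\delta=\frac{(g+2)(g-3)}2\,\psi .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:aut}, we may work on the stack. Let $\pi\colon P\to\TT^l$ be the universal $\P^1$-bundle, with the disjoint sections $\sigma=\{x=\infty\}$ and $\zeta=\{x=0\}$. Then $\omega_\pi=-\sigma-\zeta$ and $\pi_*\zeta^2=-\pi_*\sigma^2=\psi$. Write $c_i=c_i(E)$ and $c=\pi_*c_2$. The branch divisor has class $2c_1=b\zeta$. Therefore
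\[
\pi_*c_1^2=d^2\psi,\qquad \pi_*(c_1\omega_\pi)=-d\psi,\qquad \pi_*\omega_\pi^2=0.
\]
We have $c_1(S)=2c_1$, $\ch_2S=3c_1^2-10c_2$ and $\ch_2\End E=c_1^2-4c_2$. Grothendieck--Riemann--Roch and Proposition~\ref{prop:smooth} give
\begin{align*}
\lambda&=c_1(R\pi_*F)=\tbinom d2\psi-c,\\
-K&=c_1(R\pi_*S)-c_1(R\pi_*\End E)-\psi=(2d^2+d-1)\psi-6c.
\end{align*}
Here the term $-\psi$ accounts for the equation $a_1=0$. Eliminating $c$ gives the formula for $K$.

To compute $\delta$, we may discard closed sets of codimension at least two. By \eqref{eq:nu}, we may assume that $M\le2$. On each remaining stratum, $f$ varies in an open subset of $H^0(S)$ for a fixed bundle $S$. This bundle is globally generated, because $m\ge M$. So the forms $f$ that vanish at a point of $\P^1$ have codimension at least three, and we discard them. Now $C\subset\P E$ is the zero scheme of a section of $L=O(3)\otimes\det E^\vee$. A general member of the Maroni divisor is smooth by Bertini's theorem, so we discard its singular members too.

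On the open stratum we have $m>M$, so $L$ is very ample on the surface $\P E$. The pairs consisting of a section of $L$ and a singular point of its zero scheme thus form a smooth irreducible locus $\Gamma$ of codimension three. By the biduality theorem in characteristic zero \cite{Kl}, a general tangent hyperplane of a smooth projective variety is tangent along a linear subspace. Our curves are reduced, so this subspace is a point. Hence $\Gamma$ maps birationally onto $\delta$.

The locus $\Gamma$ is the zero scheme of the first relative jet of $f$. Put $h=c_1(O_{\P E}(1))$, so that $\omega_{\P E/P}=c_1-2h$. The jet bundle is filtered by $L$, $L\otimes\omega_\pi$ and $L\otimes\omega_{\P E/P}$, and so
\[
[\Gamma]=(3h-c_1)(3h-c_1+\omega_\pi)\,h .
\]
The classes $h,h^2,h^3$ push forward to $1,c_1,c_1^2-c_2$ on $P$. We obtain
\[
\delta=\pi_*(4c_1^2+2c_1\omega_\pi-9c_2)=(4d^2-2d)\psi-9c.
\]
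Thus $9\lambda-\delta=\frac12d(d-5)\psi$.
\end{proof}

\section{The contractions, the flips and the final model}\label{sec:walls}

Let $Y_l$ be the GIT quotient for $s=w(l)$. It is a normal projective variety on which $D_l$ descends to an ample class. The semistable locus is
\[
U_l=\{M\le l\le\mu\}=\{M<l<\mu\}\sqcup(X_l^+\cup X_l^-).
\]
We have $X^l=U_l\setminus X_l^-$, and $X^{l-2}=U_l\setminus X_l^+$ if $l\ge2$. These inclusions induce morphisms
\[
\T^l\xrightarrow{\ \rho_l^+\ }Y_l\xleftarrow{\ \rho_l^-\ }\T^{l-2},
\]
the second for $l\ge2$ only.

By Proposition~\ref{prop:fixed}, the closed orbits in $U_l$ are those in $Z_l$ and those with $M<l<\mu$, and the points whose orbit closure meets $Z_l$ form $X_l^+\cup X_l^-$. So $Z_l/\s_3$ is a closed subvariety of $Y_l$, and $\rho_l^\pm$ are isomorphisms over its complement. For $l\ge2$ this complement is non-empty, and both maps are birational.

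The reduced fiber of $\rho_l^\pm$ over the image of $z\in Z_l$ is obtained by taking the fiber of $X_l^\pm\to Z_l$ over $z$, removing $z$, and dividing by the stabilizer of $z$ in $G$. By Bia{\l}ynicki-Birula's theorem, this is \emph{a finite quotient of a weighted projective space of dimension $\nu_l^\pm-1$}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $l\ge2$. If $l=2$ or $l=g$, then $\nu_l^-=1$. So $\rho_l^-$ is bijective and birational, and it is an isomorphism by Zariski's main theorem. Hence $\beta_l=(\rho_l^-)^{-1}\circ\rho_l^+$ is a morphism. It contracts the locus $M=l$ onto $Z_l/\s_3$ and is an isomorphism elsewhere. This locus is an irreducible divisor, by \eqref{eq:nu} and Proposition~\ref{prop:fixed}. If $l=g$, then $m=1<l$, and the image is a point. If $l=2$ and $g\ge4$, then $m\ge l$, and the image is $\P_\sub V/\s_3\cong\P^1$.

Now let $2<l<g$. The exceptional loci of $\rho_l^+$ and $\rho_l^-$ have codimensions $\nu_l^-\ge2$ and $\nu_l^+\ge3$, so both contractions are small. The class $D_l$ is pulled back from $Y_l$. By \eqref{eq:ample}, it follows that $\psi$ is ample relative to $\rho_l^+$, and $-\psi$ is ample relative to $\rho_l^-$. Proposition~\ref{prop:classes} gives
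\[
K=\tfrac32D_l-\tfrac12(g^2+6g+6+3l^2)\,\psi .
\]
So $-K$ is ample relative to $\rho_l^+$, and $K$ is ample relative to $\rho_l^-$. Thus $\beta_l$ is a flip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
For $l\le1$ we have $U_l=X_l^+$, so $Y_l=Z_l/\s_3$.

If $g$ is even, then $Z_0$ is a point, and $X_0^+$ is an affine space with the weights of Proposition~\ref{prop:weights}. Therefore
\[
\T^0\cong\P(1,\dots,\tfrac d2,\;1,\dots,\tfrac d2,\;1,\dots,\tfrac d2,\;2,\dots,\tfrac d2)/\s_3 .
\]
If $g$ is odd, then $Y_1=\P_\sub V/\s_3\cong\P^1$, and the reduced fibers of $\rho_1^+$ are finite quotients of weighted projective spaces.

It remains to consider a quotient $\kappa\colon B\to\overline B$ of a positive dimensional weighted projective space by a finite group. The variety $\overline B$ is normal and $\Q$-factorial, and it has Picard rank one because $B$ does. The class $\kappa^*(-K_{\overline B})$ is the sum of the ample class $-K_B$ and the effective ramification divisor. So it is ample, and $\overline B$ is Fano.
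\end{proof}

\section{The Picard group and the ample cones}\label{sec:cones}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
The spaces $\T^l$ with $0<l<g$ are $\Q$-factorial and isomorphic in codimension one, so they have the same rational Picard group. Its rank is at most two. Indeed, for even $g$, the morphism $\T^2\to\T^0$ contracts one irreducible divisor, and the rational class group of its target has rank one. For odd $g$, the space $\T^1$ is a finite quotient of $(X_1^+\setminus Z_1)/\Gm$, which is a Zariski locally trivial weighted projective bundle over $\P^1$ and so has class group of rank two.

The map $\rho_l^+$ is non-constant and contracts curves. So $D_l$ is nef, not numerically trivial, and not ample. On the other hand, $D_l+\epsilon\psi$ is ample for small $\epsilon>0$, by \eqref{eq:ample}. Hence the rank is two, $\lambda$ and $\psi$ form a basis, and $D_l$ spans one edge of the nef cone. The assertions involving $\delta$ follow by solving for $\psi$ in Proposition~\ref{prop:classes} and substituting.

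If $l<g-2$, then $\nu_{l+2}^-\ge2$, so $\rho_{l+2}^-$ contracts curves. Thus $D_{l+2}$ is nef and not ample on $\T^l$, and it spans the other edge.

Finally, let $l=g-2$. The sections $a_i$ of $i\psi$ vanish simultaneously only on $(X_g^-\setminus Z_g)/G$. This is a single point, since $\nu_g^-=1$ and $\s_3$ is transitive on $Z_g$. So $\psi$ is nef, and it remains to find a curve on which it has degree zero.

Take a framed cover $C'\to\P^1$ of genus $g-3\ge0$ that is \'etale over $0$, and identify its completed algebra over $0$ with $k[[x]]^3$. For a line $ku\subset V$, let $C_u$ be the cover obtained by replacing this algebra by its subalgebra
\[
k[[x]]+k\,xu+x^2k[[x]]^3
\]
of colength three. The $C_u$ are pairwise non-isomorphic framed covers of genus $g$. Their branch divisor is that of $C'$ plus $6\cdot0$, so it is independent of $u$ and is not concentrated. Their bundles $F_u$ lie in $F'(-1)$, where $F'$ is the bundle of $C'$. So $H^0(F_u(1))=0$, which means that $M\le g-2$.

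After a translation, we get a copy of $\P^1$ mapping injectively to $X^{g-2}$, on which $a$ is constant and nonzero. It meets each $G$-orbit in a finite set, so its image in $\T^{g-2}$ is a curve. The degree of $\psi$ on this curve is zero, because $\psi$ is trivial on $X$. Hence $\psi$ spans the second edge of the nef cone, and $D_g=D_{g-2}+4(g-1)\psi$ is ample.
\end{proof}

\end{document}
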